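\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vom}{\vec{\omega}}
\newcommand{\vdom}{\vec{\delta}}
\newcommand{\bp}{\bar{p}}
\newcommand{\ra}{\rightarrow}
\newcommand{\coh}{\mathrm{coh}\textrm{-}\XX}
\newcommand{\vect}{\mathrm{vect}\textrm{-}\XX}
\newcommand{\svect}{\underline{\mathrm{vect}}\textrm{-}\XX}
\newcommand{\CM}{\mathrm{CM}^{\LL}\textrm{-}S}
\newcommand{\E}[1]{E\langle #1\rangle}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
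\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dual}{D}

\newtheorem*{Thm-A}{Theorem A}
\newtheorem*{Thm-B}{Theorem B}
\newtheorem*{Thm-C}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Bundles without sections]{Triangle singularities, bundles without
sections, and the tilting cuboid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kussin, Lenzing and Meltzer proved that the stable category of vector
bundles on a weighted projective line with three weights is fractional
Calabi-Yau, and that it has a tilting object of cuboid shape made of bundles
of rank two. We give a short proof, uniform in the weights and in the
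characteristic. It rests on the class of bundles without global sections.
This class contains the cuboid and is closed under syzygies, and each of its
members has a finite coresolution by line bundles and summands of the cuboid.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix an algebraically closed field $k$ and integers $p_1,p_2,p_3\geq2$. The
triangle singularity $f=x_1^{p_1}+x_2^{p_2}+x_3^{p_3}$ is homogeneous for the
abelian group $\LL$ generated by $\vx_1,\vx_2,\vx_3$ with
$p_1\vx_1=p_2\vx_2=p_3\vx_3=:\vc$. It defines a weighted projective line $\XX$
in the sense of Geigle and Lenzing~\cite{GL}, of Euler characteristic
$\chi_\XX=1/p_1+1/p_2+1/p_3-1$. Factoring out from the category $\vect$ of
vector bundles all morphisms that pass through a direct sum of line bundles
gives the \emph{stable category} $\svect$, a model for the graded singularity
category of $f$ \cite{Bu,Or}. Our purpose is a short proof of the two main
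theorems of Kussin, Lenzing and Meltzer~\cite{KLM}.

\begin{Thm-A}
For each weight triple the following holds.
\begin{enumerate}
\item[(1)] The distinguished exact sequences make $\vect$ a Frobenius
category. Its indecomposable projective-injectives are the line bundles.
\item[(2)] The category $\svect$ is triangulated and admits a tilting object.
\item[(3)] It is fractional Calabi-Yau, and its Calabi-Yau dimension, read as
a rational number, is $1-2\chi_\XX$.
\end{enumerate}
\end{Thm-A}

Put $\vom=\vc-\vx_1-\vx_2-\vx_3$ and $\vdom=2\vom+\vc=\sum_i(p_i-2)\vx_i$. For
$0\leq\vx\leq\vdom$ the non-split extensions of $\Oo(\vx)$ by $\Oo(\vom)$ all
have the same middle term, the \emph{extension bundle} $\E{\vx}$.

\begin{Thm-B}
(i) An indecomposable bundle of rank two is a twist $\E{\vx}(\vy)$ of an
extension bundle, and it is exceptional both in $\coh$ and in $\svect$.

(ii) The \emph{cuboid} $T=\bigoplus_{0\leq\vx\leq\vdom}\E{\vx}$ is tilting in
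$\svect$. Its endomorphism ring is the incidence algebra
$k\vec{\mathbb A}_{p_1-1}\otimes k\vec{\mathbb A}_{p_2-1}\otimes
k\vec{\mathbb A}_{p_3-1}$ of the poset
$[1,p_1-1]\times[1,p_2-1]\times[1,p_3-1]$.
\end{Thm-B}

Here \emph{tilting} means that $\sHom(T,T[n])=0$ for $n\neq0$ and that the
summands of $T$ generate $\svect$ as a triangulated category. An object is
\emph{exceptional} if its endomorphism ring is $k$ and it has no
self-extensions of non-zero degree.

The difficulty lies in the tilting property. In \cite{KLM} the vanishing of
self-extensions is obtained from explicit injective hulls and suspensions of
the extension bundles, a determinant criterion, and a case analysis in $\LL$.
Generation is obtained from triangles relating extension bundles to Auslander
bundles, a second case analysis, the tubular theory for type $(3,3,3)$, and
the theory of exceptional sequences. Futaki and Ueda~\cite{FU} prove the
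resulting derived equivalence, over $\mathbb C$ and in any number of
variables. They use an explicit resolution of the residue field, a
semiorthogonal decomposition, formality of a dg category, and a generation
theorem for isolated singularities. Herschend, Iyama, Minamoto and
Oppermann~\cite{HIMO} extend the equivalence to Geigle-Lenzing complete
intersections, working in the derived category of graded modules. More
recently Dong and Zhang~\cite{DZ} reproved the tilting property by gluing
along recollements that come from the $p$-cycle construction; see also
Weng~\cite{We} for Brieskorn-Pham singularities.

We need none of these tools. Consider the class
$$\Nn=\{Z\in\vect\mid H^0(Z)=0\},\qquad\text{where } H^0(Z)=\Hom(\Oo,Z).$$
It contains the extension bundles. Since a syzygy of $X$ embeds into a direct
sum of copies of $X$, it is also closed under syzygies. The vanishing of
self-extensions then takes a few lines, and no hull or suspension has to be
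computed. Generation follows from a more precise statement. Let $\Aa$ consist
of the finite direct sums of extension bundles $\E{\vx}$ and of line bundles
belonging to $\Nn$.

\begin{Thm-C}
Each $Z$ in $\Nn$ has a finite coresolution
$0\ra Z\ra A_0\ra\cdots\ra A_m\ra0$ with all $A_j$ in $\Aa$, spliced from
distinguished exact sequences.
\end{Thm-C}

Apart from standard homological algebra, we use only the foundational facts
from \cite{GL} listed in Section~\ref{sect:basics}. No result of \cite{KLM}
is assumed. For completeness, Sections~\ref{sect:frobenius},
\ref{sect:ranktwo} and~\ref{sect:CY} include the parts of Theorems~A and~B
that already have short proofs there, and for these we largely follow
\cite{KLM}. Our contribution is Section~\ref{sect:tilting}, together with
Lemmas~\ref{lem:syzygy} and~\ref{lem:ext}(iv) which prepare it. The origin of
the individual arguments is recorded in Section~\ref{sect:comments}.

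\section{Notation and basic facts}\label{sect:basics}

Let $R=k[x_1,x_2,x_3]$ and $S=R/(f)$, with $x_i$ homogeneous of degree
$\vx_i$. The category $\coh$ is the quotient of the finitely generated
$\LL$-graded $S$-modules by those of finite length, and the quotient functor
is called sheafification. An element of $\LL$ has a unique \emph{normal form}
$\sum_i\ell_i\vx_i+\ell\vc$ with $0\leq\ell_i<p_i$ and $\ell\in\ZZ$. It is
$\geq0$, that is, a sum of copies of the $\vx_i$, if and only if $\ell\geq0$.
With $\bp=\lcm(p_1,p_2,p_3)$, define the homomorphism $\deg\colon\LL\ra\ZZ$ by
$\deg\vx_i=\bp/p_i$. We write $\dual$ for the $k$-dual. The following facts
are from \cite{GL}.
\begin{enumerate}
\item[(G1)] The category $\coh$ is abelian, hereditary and Hom-finite, hence
Krull-Schmidt. It has functorial Serre duality
$\dual\Ext^1(X,Y)=\Hom(Y,X(\vom))$.
\item[(G2)] The line bundles are the $\Oo(\vx)$, $\vx\in\LL$, and
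$\Hom(\Oo(\vx),\Oo(\vy))=S_{\vy-\vx}$, with composition given by
multiplication. We have $S_{\vx}\neq0$ exactly for $\vx\geq0$. If $\ell=0$ in
the normal form of $\vx$, then $S_{\vx}$ is spanned by $\prod_ix_i^{\ell_i}$.
\item[(G3)] The vector bundles are the sheaves without non-zero subsheaves of
finite length; they are closed under subsheaves and extensions. Each bundle
has a finite filtration with line bundle factors. A non-zero morphism from a
line bundle to a bundle is injective. The duality $X\mapsto X^\vee$ of $\vect$
preserves exact sequences and line bundles.
\item[(G4)] The functor $\Gamma X=\bigoplus_{\vx}\Hom(\Oo(-\vx),X)$ is an
equivalence from $\vect$ to the category $\CM$ of graded maximal
Cohen-Macaulay $S$-modules, inverse to sheafification
\cite[Theorem~5.1]{GL}.
\end{enumerate}
In particular,
\begin{equation}\label{eq:extline}
\Ext^1(\Oo(\vx),\Oo(\vy))=\dual S_{\vx+\vom-\vy}.
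\end{equation}
If $\vy\geq0$, then $\Oo$ embeds into $\Oo(\vy)$. So (G3) and Serre duality
give, for $Z$ in $\Nn$,
\begin{equation}\label{eq:N}
\Hom(\Oo(\vy),Z)=0\ \text{ for }\vy\geq0,\qquad
\Ext^1(Z,\Oo(\vy))=0\ \text{ for }\vy\geq\vom.
\end{equation}
The next lemma contains all we need about the order on $\LL$. Put
$$C=\Bigl\{\sum\nolimits_i\ell_i\vx_i\Bigm|0\leq\ell_i\leq p_i-2\Bigr\}.$$

\begin{lemma}\label{lem:order}
(i) If $\vy\geq0$ and $\vy\notin C$, then $\vy\geq\vom+\vx_i+\vx_j$ for some
$i\neq j$.

(ii) $C$ is the interval $0\leq\vx\leq\vdom$, and its order is the
componentwise one.

(iii) None of $\vom$, $2\vom$, $\vom+\vx_i$ and $\vx-\vom$, for $\vx\in C$,
is $\geq0$.
\end{lemma}

\begin{proof}
(i) The normal form shows that $\vy\geq(p_h-1)\vx_h$ for some $h$. This
element equals $\vom+\vx_i+\vx_j$, where $\{h,i,j\}=\{1,2,3\}$.

(ii) For $0\leq\ell_i,m_i<p_i$, the coefficient of $\vc$ in the normal form of
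$\sum_i(m_i-\ell_i)\vx_i$ is minus the number of indices with $m_i<\ell_i$.
This describes the order on $C$ and shows $(p_h-1)\vx_h\not\leq\vdom$. By the
proof of (i), the interval has no elements outside $C$.

(iii) The respective normal forms are $\sum_i(p_i-1)\vx_i-2\vc$, $\vdom-\vc$,
$\sum_{j\neq i}(p_j-1)\vx_j-\vc$ and $\sum_i(\ell_i+1)\vx_i-\vc$.
\end{proof}

\section{The Frobenius structure}\label{sect:frobenius}

\begin{definition}
A sequence $\eta\colon0\ra X\ra Y\ra Z\ra0$ of bundles is \emph{distinguished
exact} if $\Hom(L,\eta)$ is exact for all line bundles $L$.
\end{definition}

Equivalently, $\Gamma\eta$ is exact. Sheafifying, we see that such a sequence
is exact in $\coh$.

\begin{proposition}\label{prop:frobenius}
(i) A sequence $\eta$ of bundles which is exact in $\coh$ is distinguished if
and only if every morphism from $X$ to a line bundle extends to $Y$.

(ii) The distinguished sequences form a Frobenius structure on $\vect$, whose
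projective-injectives are the finite direct sums of line bundles.
\end{proposition}

\begin{proof}
(i) The map $\Hom(L,Y)\ra\Hom(L,Z)$ is surjective if and only if
$\Ext^1(L,X)\ra\Ext^1(L,Y)$ is injective. By Serre duality this means that
$\Hom(Y,L(\vom))\ra\Hom(X,L(\vom))$ is surjective.

(ii) The category $\CM$ contains the graded free modules of finite rank and is
closed under extensions and kernels of epimorphisms. By (G4) we thus have an
exact structure with enough projectives, and these are the sums of line
bundles. By (i), the duality $X\mapsto X^\vee$ preserves distinguished
sequences. This gives the same assertions for injectives.
\end{proof}

By Happel~\cite[I.2]{Ha}, the category $\svect$ is therefore triangulated.
Distinguished sequences yield triangles, and $X[-1]$ is the kernel of any
distinguished epimorphism from a sum of line bundles onto $X$. Further,
$\sHom(X,Y[1])$ is the subspace of $\Ext^1(X,Y)$ formed by the distinguished
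extensions. The twists by elements of $\LL$ induce triangle equivalences.

\begin{lemma}\label{lem:syzygy}
Each bundle $X$ admits a distinguished epimorphism $P\ra X$, where $P$ is a
direct sum of line bundles each of which embeds into $X$. For $n\geq1$ the
object $X[-n]$ is represented by a bundle $\Omega^nX$ which embeds into a
direct sum of copies of $P$. In particular, $X\in\Nn$ implies
$\Omega^nX\in\Nn$.
\end{lemma}

\begin{proof}
Take a distinguished epimorphism from a sum of line bundles onto $X$, and
delete the summands on which it vanishes. The remaining ones embed into $X$ by
(G3). So the kernel $\Omega X\subset P$ embeds into a direct sum of copies of
$X$. Now iterate.
\end{proof}

\begin{proposition}\label{prop:functors}
In $\svect$ there are functorial isomorphisms
$$\text{(i)}\quad\sHom(X,Y[1])\cong\dual\sHom(Y,X(\vom)),\qquad
\text{(ii)}\quad X[2]\cong X(\vc).$$
\end{proposition}

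\begin{proof}
(i) Let $0\ra Y\ra I\ra Y[1]\ra0$ be distinguished, with $I$ a sum of line
bundles. The long exact sequence and Serre duality give
\begin{align*}
\sHom(X,Y[1])&=\coker\bigl(\Hom(X,I)\ra\Hom(X,Y[1])\bigr)\\
&\cong\ker\bigl(\Ext^1(X,Y)\ra\Ext^1(X,I)\bigr)\\
&\cong\dual\coker\bigl(\Hom(I,X(\vom))\ra\Hom(Y,X(\vom))\bigr)\\
&=\dual\sHom(Y,X(\vom)).
\end{align*}

(ii) For $X\neq0$ the module $M=\Gamma X$ has depth two. By the
Auslander-Buchsbaum formula it has a graded free resolution
$0\ra G\ra F\ra M\ra0$ over $R$. Tensoring with $S$ gives an exact sequence
$$0\ra\Tor_1^R(M,S)\ra G\otimes_RS\ra F\otimes_RS\ra M\ra0.$$
Hence $\Tor_1^R(M,S)$ is a second syzygy of $M$ over $S$. This identification
is functorial in the stable category, because morphisms lift to the
resolutions over $R$. Finally, $f$ annihilates $M$, so the resolution
$0\ra R(-\vc)\ra R\ra S\ra0$ yields $\Tor_1^R(M,S)\cong M(-\vc)$, functorially
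in $M$.
\end{proof}

\section{Bundles of rank two}\label{sect:ranktwo}

For $\vx\in C$ the space $\Ext^1(\Oo(\vx),\Oo(\vom))=\dual S_{\vx}$ is
one-dimensional. We fix a non-split sequence
$$\eta_{\vx}\colon\quad0\ra\Oo(\vom)\ra\E{\vx}
\xrightarrow{\pi_{\vx}}\Oo(\vx)\ra0.$$

\begin{lemma}\label{lem:ext}
Let $\vx,\vy\in C$.
\begin{enumerate}
\item[(i)] The bundle $\E{\vx}$ belongs to $\Nn$.
\item[(ii)] The rule $\pi_{\vy}u=\bar u\pi_{\vx}$ defines a linear bijection
$u\mapsto\bar u$ from $\Hom(\E{\vx},\E{\vy})$ to $\Hom(\Oo(\vx),\Oo(\vy))$,
compatible with composition.
\item[(iii)] The bundle $\E{\vx}$ is exceptional in $\coh$.
\item[(iv)] If a line bundle $L$ embeds into $\E{\vy}$, then
$\Hom(\E{\vx},L)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:order}(iii) without further mention.

(i) Since $H^0(\Oo(\vom))=0$, we must show that no non-zero
$s\colon\Oo\ra\Oo(\vx)$ lifts to $\E{\vx}$. As $s$ is injective and $\coh$ is
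hereditary, pull-back along $s$ maps $\Ext^1(\Oo(\vx),\Oo(\vom))$ onto
$\Ext^1(\Oo,\Oo(\vom))=k$. Hence the pull-back of the generator $\eta_{\vx}$
does not split.

(ii) A morphism $\E{\vx}\ra\Oo(\vom)$ vanishes on $\Oo(\vom)$, since
$\eta_{\vx}$ does not split. It is then zero, since $S_{\vom-\vx}=0$. Also
$\Ext^1(\E{\vx},\Oo(\vom))=0$ by (i) and \eqref{eq:N}. Thus $\pi_{\vy}$ induces
a bijection $\Hom(\E{\vx},\E{\vy})\ra\Hom(\E{\vx},\Oo(\vy))$. Because
$\Hom(\Oo(\vom),\Oo(\vy))=0$, the map $\pi_{\vx}$ identifies the latter space
with $\Hom(\Oo(\vx),\Oo(\vy))$. Compatibility with composition is clear from
the rule.

(iii) By (ii) the endomorphism ring is $k$. By \eqref{eq:extline} we have
$\Ext^1(\Oo(\vx),\Oo(\vx))=\dual S_{\vom}=0$ and
$\Ext^1(\Oo(\vom),\Oo(\vx))=\dual S_{2\vom-\vx}=0$, hence
$\Ext^1(\E{\vx},\Oo(\vx))=0$. Together with $\Ext^1(\E{\vx},\Oo(\vom))=0$ this
gives $\Ext^1(\E{\vx},\E{\vx})=0$.

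(iv) Let $v\colon L\ra\E{\vy}$ be injective, and suppose that
$u\colon\E{\vx}\ra L$ is non-zero. By (ii), $\pi_{\vy}vu=s\pi_{\vx}$ with
$s\neq0$. So $\pi_{\vy}v$ is non-zero, hence injective, and $u$ vanishes on the
kernel of $\pi_{\vx}$. We obtain a non-zero morphism
$\Oo(\vx)\ra L\ra\E{\vy}$, contrary to (i) and \eqref{eq:N}.
\end{proof}

\begin{proposition}\label{prop:ranktwo}
Each indecomposable bundle $F$ of rank two is a twist of some $\E{\vx}$,
$\vx\in C$.
\end{proposition}

\begin{proof}
A line bundle filtration of $F$ bounds $\deg\vy$ from above for all $\Oo(\vy)$
embedding into $F$. After twisting $F$ we may assume that the maximum is
attained by $\Oo(\vom)\subset F$. The preimage in $F$ of a finite length
subsheaf of $F/\Oo(\vom)$ is a line bundle containing $\Oo(\vom)$, so by
maximality it equals $\Oo(\vom)$. Hence $F/\Oo(\vom)$ is a line bundle
$\Oo(\vx)$. The extension does not split, so $\vx\geq0$ by \eqref{eq:extline}.

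Suppose $\vx\notin C$. By Lemma~\ref{lem:order}(i) there is a non-zero morphism
$\Oo(\vom+\vx_i)\ra\Oo(\vx)$ for some $i$. It lifts to $F$, because
$\Ext^1(\Oo(\vom+\vx_i),\Oo(\vom))=\dual S_{\vom+\vx_i}=0$. This contradicts
maximality.
\end{proof}

\section{The cuboid is tilting}\label{sect:tilting}

\subsection{Vanishing of extensions}

\begin{proposition}\label{prop:vanishing}
Let $\vx,\vy\in C$ and $n\geq1$. Then
\begin{enumerate}
\item[(i)] $\sHom(Z,\E{\vy}[n])=0$ for each $Z$ in $\Nn$;
\item[(ii)] $\sHom(\E{\vx},\E{\vy}[-n])=0$;
\item[(iii)] $\sHom(\E{\vx},\E{\vy})=\Hom(\E{\vx},\E{\vy})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Replacing $Z$ by $\Omega^{n-1}Z$, we may assume $n=1$ by
Lemma~\ref{lem:syzygy}. The space is then dual to $\sHom(\E{\vy},Z(\vom))$. A
morphism $\E{\vy}\ra Z(\vom)$ vanishes on $\Oo(\vom)$, since $H^0(Z)=0$. So it
factors through the line bundle $\Oo(\vy)$.

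(ii), (iii) Choose $P\ra\E{\vy}$ as in Lemma~\ref{lem:syzygy}. Then
$\Hom(\E{\vx},P)=0$ by Lemma~\ref{lem:ext}(iv). This gives (ii), because
$\Omega^n\E{\vy}$ embeds into a direct sum of copies of $P$. It also gives
(iii), because a stably trivial morphism to $\E{\vy}$ factors through $P$.
\end{proof}

\subsection{Generation}

By Lemma~\ref{lem:ext}(i) the class $\Aa$ is contained in $\Nn$. By
Lemma~\ref{lem:ext}(iii) and the Krull-Schmidt property it is closed under
direct summands.

\begin{lemma}\label{lem:key}
For $Z$ in $\Nn$, every morphism $u\colon Z\ra\Oo(\vy)$ factors through a member
of $\Aa$.
\end{lemma}

\begin{proof}
If $\vy\not\geq0$, then $\Oo(\vy)$ itself lies in $\Aa$. This covers all $\vy$ of
negative degree, and we proceed by induction on $\deg\vy$.

If $\vy\in C$, then $u$ lifts to $\E{\vy}$, because $\Ext^1(Z,\Oo(\vom))=0$ by
\eqref{eq:N}.

In the remaining case Lemma~\ref{lem:order}(i) gives $i\neq j$ with
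$\vy-\vx_i-\vx_j\geq\vom$. The elements $x_i,x_j$ form a regular sequence in
$S$ with quotient of finite length. So their Koszul complex sheafifies to an
exact sequence
$$0\ra\Oo(\vy-\vx_i-\vx_j)\ra\Oo(\vy-\vx_i)\oplus\Oo(\vy-\vx_j)
\ra\Oo(\vy)\ra0.$$
Again by \eqref{eq:N}, $u$ lifts to the middle term. The induction hypothesis
applies to both components of the lift.
\end{proof}

\begin{proof}[Proof of Theorem C]
\underline{Step 1:} \emph{Each $Z$ in $\Nn$ admits a distinguished sequence
$0\ra Z\ra A\ra Z'\ra0$ with $A\in\Aa$ and $Z'\in\Nn$.} Take a distinguished
monomorphism $\iota\colon Z\ra I$ into a sum of line bundles. By
Lemma~\ref{lem:key} we have $\iota=gu$ with $u\colon Z\ra A$ and $A\in\Aa$. Then
$u$ is injective, and its cokernel $Z'$ fits into an exact sequence
$0\ra\ker g\ra Z'\ra I/\iota Z$. Hence $Z'$ is a bundle. A morphism from $Z$ to
a line bundle extends to $I$, and therefore to $A$. By
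Proposition~\ref{prop:frobenius}(i) the sequence is distinguished. In
particular $0=H^0(A)\ra H^0(Z')$ is surjective, so $Z'\in\Nn$.

\underline{Step 2:} \emph{The process can be stopped.} Starting from $Z_0=Z$,
we obtain distinguished sequences
$$\mu_j\colon\quad0\ra Z_j\ra A_j\ra Z_{j+1}\ra0,\qquad
A_j\in\Aa,\quad Z_j\in\Nn.$$
Choose $r\geq0$ so large that $Z(r\vc)$ is filtered by line bundles $\Oo(\vy)$
with $\vy\geq\vom$. Put $m=2r$ and $W=Z_{m+1}$. By
Proposition~\ref{prop:vanishing}(i) we have $\sHom(W,A_j[n])=0$ for all
$n\geq1$. The triangles given by $\mu_{m-1},\ldots,\mu_0$ and
Proposition~\ref{prop:functors}(ii) thus yield
$$\sHom(W,Z_m[1])\cong\sHom(W,Z[m+1])\cong\sHom(W,Z(r\vc)[1]).$$
The last space is contained in $\Ext^1(W,Z(r\vc))$, which is zero by
\eqref{eq:N}. So $\mu_m$ splits, and $Z_m$ belongs to $\Aa$. The required
coresolution is $0\ra Z\ra A_0\ra\cdots\ra A_{m-1}\ra Z_m\ra0$.
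\end{proof}

\begin{proof}[Proof of Theorem B]
Since $T$ lies in $\Nn$, Proposition~\ref{prop:vanishing}(i) and (ii) give
$\sHom(T,T[n])=0$ for $n\neq0$. Let $X$ be any bundle. A line bundle filtration
shows that $X(-r\vc)\cong X[-2r]$ lies in $\Nn$ for large $r$. By Theorem~C,
$X$ then belongs to the triangulated subcategory generated by the $\E{\vx}$.
Thus $T$ is tilting.

Proposition~\ref{prop:vanishing}(iii) and Lemma~\ref{lem:ext}(ii) give an
isomorphism of algebras
$$\sEnd(T)\cong\End\Bigl(\bigoplus\nolimits_{\vx\in C}\Oo(\vx)\Bigr).$$
By (G2) and Lemma~\ref{lem:order}(ii), the right hand side has a basis
consisting of one monomial $e_{\vy,\vx}\in S_{\vy-\vx}$ for each pair
$\vx\leq\vy$ in $C$, and $e_{\vz,\vy}e_{\vy,\vx}=e_{\vz,\vx}$. This is the
incidence algebra of $C$, a product of chains with $p_1-1$, $p_2-1$ and $p_3-1$
elements. So (ii) is proved.

In particular each $\E{\vx}$ is exceptional in $\svect$. By
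Lemma~\ref{lem:ext}(iii) it is exceptional in $\coh$. Twists preserve both
properties, so (i) follows from Proposition~\ref{prop:ranktwo}.
\end{proof}

\section{The Calabi-Yau dimension}\label{sect:CY}

A triangulated category with Serre functor $\Se$ is \emph{fractional
Calabi-Yau} if $\Se^n\cong[m]$ for some integers $n\geq1$ and $m$. Its dimension
is $m/n$, formed with the least such $n$.

\begin{proof}[Proof of Theorem A]
Assertions (1) and (2) are contained in Proposition~\ref{prop:frobenius}, the
remarks following it, and Theorem~B. By Proposition~\ref{prop:functors}(i) the
Serre functor of $\svect$ is $\Se X=X(\vom)[1]$. We have
$\bp\,\vom=-\bp\chi_\XX\,\vc$, where $\bp\chi_\XX$ is an integer. Hence
Proposition~\ref{prop:functors}(ii) gives
$$\Se^{\bp}\cong[\bp-2\bp\chi_\XX].$$
If also $\Se^n\cong[m]$, then $T[m\bp]\cong T[n\bp(1-2\chi_\XX)]$. The shifts of
the non-zero tilting object $T$ are pairwise non-isomorphic, so
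$m/n=1-2\chi_\XX$.
\end{proof}

\section{Comments}\label{sect:comments}

\subsection{Arguments taken from \cite{KLM}}
The construction of the Frobenius structure through Cohen-Macaulay modules,
both parts of Proposition~\ref{prop:functors}, and the computation in
Section~\ref{sect:CY} follow \cite[Sections 3 and 7, Appendix B]{KLM}. The
two-periodicity goes back to Eisenbud~\cite{Ei}.
Proposition~\ref{prop:ranktwo} is proved as in \cite[Theorem~4.2]{KLM}.
Parts (i)--(iii) of Lemma~\ref{lem:ext} are also essentially in
\cite[Section~4]{KLM}, where (i) appears in the Serre dual form
$\Ext^1(\E{\vx},\Oo(\vom))=0$.

\subsection{Other sources}
Lemma~\ref{lem:key} adapts the Koszul complex argument from the theory of
Castelnuovo-Mumford regularity~\cite[Lecture~14]{Mu}: it converts the vanishing
of $H^1(Z^\vee(\vom))$ into information on the generators of $\Gamma(Z^\vee)$.
Forcing extensions to vanish by controlling the degrees in which syzygies live
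is a familiar device for graded rings, see \cite{Or,Ya,HIMO}. Step~2 of the
proof of Theorem~C is the usual dimension shift of tilting and approximation
theory, compare \cite{AB}. We are not aware of an earlier appearance of
Theorem~C, or of a proof of the tilting property along the present lines.

\begin{thebibliography}{99}

\bibitem{AB} M.~Auslander and R.-O.~Buchweitz.
The homological theory of maximal Cohen-Macaulay approximations.
\emph{M\'em. Soc. Math. France (N.S.)}, 38:5--37, 1989.

\bibitem{Bu} R.-O.~Buchweitz.
\emph{Maximal Cohen-Macaulay modules and Tate cohomology}.
Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{DZ} Q.~Dong and H.~Zhang.
Tilting objects via recollements and $p$-cycles on weighted projective lines.
arXiv:2510.03208, 2025.

\bibitem{Ei} D.~Eisenbud.
Homological algebra on a complete intersection, with an application to group
representations.
\emph{Trans. Amer. Math. Soc.}, 260:35--64, 1980.

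\bibitem{FU} M.~Futaki and K.~Ueda.
Homological mirror symmetry for Brieskorn-Pham singularities.
\emph{Selecta Math. (N.S.)}, 17:435--452, 2011.

\bibitem{GL} W.~Geigle and H.~Lenzing.
A class of weighted projective curves arising in representation theory of
finite-dimensional algebras.
In \emph{Singularities, representation of algebras, and vector bundles},
Lecture Notes in Math. 1273, pages 265--297. Springer, 1987.

\bibitem{Ha} D.~Happel.
\emph{Triangulated categories in the representation theory of
finite-dimensional algebras}.
London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem{HIMO} M.~Herschend, O.~Iyama, H.~Minamoto, and S.~Oppermann.
Representation theory of Geigle-Lenzing complete intersections.
\emph{Mem. Amer. Math. Soc.}, 285, 2023. arXiv:1409.0668.

\bibitem{KLM} D.~Kussin, H.~Lenzing, and H.~Meltzer.
Triangle singularities, ADE-chains, and weighted projective lines.
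\emph{Adv. Math.}, 237:194--251, 2013. arXiv:1203.5505.

\bibitem{Mu} D.~Mumford.
\emph{Lectures on curves on an algebraic surface}.
Ann. of Math. Stud. 59, Princeton Univ. Press, 1966.

\bibitem{Or} D.~Orlov.
Derived categories of coherent sheaves and triangulated categories of
singularities.
In \emph{Algebra, arithmetic, and geometry, Vol.~II}, Progr. Math. 270,
pages 503--531. Birkh\"auser, 2009.

\bibitem{We} W.~Weng.
A recollement approach to Brieskorn-Pham singularities.
arXiv:2512.09692, 2025.

\bibitem{Ya} K.~Yamaura.
Realizing stable categories as derived categories.
\emph{Adv. Math.}, 248:784--819, 2013.

\end{thebibliography}

\end{document}
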